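\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\1{\mathbf{1}}
\def\xr{\mathrm{x}}
\def\eps{\varepsilon}
\def\osc{\mathrm{osc}}

\title{Optimal regularity for degenerate path-dependent Bellman equations, with applications to robust hedging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Krylov's regularity theorem for degenerate Bellman equations to path-dependent problems of control and stopping, in any dimension and with no ellipticity. The data are semiconvex and almost invariant under local time changes, which allows for both Asian and lookback payoffs. Above a sharp threshold, the value function has a bounded horizontal derivative, and bounded second order vertical differences in every direction in which some control diffuses. Below it, we find the optimal H\"older exponent. We apply this to the superhedging of European and American options under volatility uncertainty.
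\end{abstract}

\section{Introduction}

Let $v$ be the value function of a Markovian stochastic control problem on $[0,T]\times\R^d$. Formally, it solves
\begin{equation}\label{eq:intro}
\partial_t v+\sup_{a\in A}\Big\{b(\cdot,a)\cdot\nabla v+\frac12\mathrm{Tr}\big[\sigma\sigma^\top(\cdot,a)\nabla^2v\big]+f(\cdot,a)\Big\}=0 .
\end{equation}
If $\sigma$ may degenerate, then $v$ need not be $C^2$, however smooth the data are. A theorem of Krylov \cite[Chapter 4]{Kr}, see also Lions \cite{Li}, describes what remains. The derivative $\partial_tv$ is locally bounded, so are the second derivatives along the columns of each $\sigma(\cdot,a)$, and \eqref{eq:intro} holds almost everywhere. The decisive estimate is the one on $\partial_tv$. Indeed, $v$ is semiconvex as a supremum of uniformly smooth functions. Once $\partial_tv$ is bounded, the equation turns this lower bound on $\nabla^2v$ into a two-sided one.

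The bound on $\partial_tv$ is obtained by shifting or dilating time. This argument breaks down when the data depend on the whole path, because a time shift of size $h$ moves a Brownian path by about $\sqrt h$. The theory of path-dependent equations, built on the derivatives of Dupire \cite{Du,CF}, has therefore dealt mostly with weak solutions, see e.g.~\cite{ETZ,Zh}. Some regularity is nevertheless needed to read a hedging strategy from a price.

Bouchard, Loeper and Tan \cite{BLT} showed that one continuous vertical derivative is essentially enough for this purpose. They proved $C^{1+\alpha}$-regularity for one asset whose volatility lies in an interval, which may contain $0$. Their payoff is subject to an algebraic condition, \cite[Assumption 3.8(ii)]{BLT}, modelled on functions of a single average. More general fully nonlinear equations are treated in \cite{BLT2}, again under structure conditions and at first order only. Second derivatives are obtained in \cite{PW} for semilinear equations with smooth data, and in \cite{BT} for linear uniformly elliptic equations involving one average. For delay equations with non-degenerate noise, $C^{1+\alpha}$-regularity in the present state is proved in \cite{RS,dFS}. To our knowledge, there was no counterpart of Krylov's theorem for degenerate, fully nonlinear, path-dependent equations.

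We prove such a theorem here. Two exponents describe the data. The first, $\alpha\in(0,1]$, says that the dynamics are $C^{1+\alpha}$ in the path and that the rewards are semiconvex of the same order. The second, $\beta$, measures the sensitivity to timing. Reparametrizing a path inside a time window of length $H$ should change the payoff by at most $H^\beta$ times the oscillation of the path in that window. Averages have $\beta=1$, and running maxima are not affected at all. We set $\kappa:=\alpha\wedge2\beta$ and leave aside the pair $(\alpha,\beta)=(1,\frac12)$, where a logarithm appears. Our results are the following.
\begin{itemize}
\item The value function is H\"older of order $(1+\kappa)/2$ in time. It has a vertical expansion of order $1+\kappa$ along the range of every $\sigma(\cdot,a)$ (Theorem \ref{thm:reg}). The exponent $\kappa$ is optimal.
\item If $\kappa=1$, the horizontal derivative exists at every point. For data of Asian type, the Bellman equation holds at every time, for every past, and for almost every present state (Theorem \ref{thm:eq}).
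\item Along any controlled path, the martingale part of the value is given by the vertical derivative. If $\kappa=1$, the non-decreasing part is absolutely continuous, with a locally bounded density (Theorem \ref{thm:ito}).
\end{itemize}

The proof measures how much the controller gains from $h$ additional units of time. This gain hardly depends on how the extra time is spread over a window of length $H\gg h$. When it is spread evenly, the gain is almost convex in $h$. So the gain from $h$ units now is at most about half of the gain from $2h$ units a little later, and we iterate this inequality up to the macroscopic scale.

Several ingredients are classical. The passage from time regularity and semiconvexity to second order bounds is that of \cite{Kr,Li}. Buckdahn, Cannarsa and Quincampoix \cite{BCQ} used a Brownian time change to obtain semiconcavity in time of Markovian value functions. Summing errors over dyadic scales is familiar from perturbation methods such as \cite{Ca}. Payoffs that are exactly invariant under time changes have been central in robust finance since \cite{Ho}.

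In financial terms, we show that the delta of the superhedging price exists and is an optimal superhedge, and we bound its theta and its gamma. This removes the algebraic condition of \cite{BLT}, and covers several assets, lookback features and early exercise.

Section \ref{sec:reg} contains the regularity results, their proofs and a discussion of the assumptions. Section \ref{sec:fin} is devoted to hedging.

\section{Regularity of path-dependent value functions}\label{sec:reg}

\subsection{Preliminaries}

Let $D$ be the space of c\`adl\`ag paths $\xr:[0,T]\to\R^d$, with the uniform norm $\|\cdot\|$ and the $\sigma$-field generated by the coordinates. We write
$$
\xr_{t\wedge}:=\xr_{t\wedge\cdot},\qquad
\xr\oplus_ty:=\xr\1_{[0,t)}+(\xr_t+y)\1_{[t,T]},\qquad
\osc_I\,\xr:=\sup_{r,s\in I}|\xr_r-\xr_s| .
$$

\subsubsection{Controlled path-dependent diffusions}

Let $A$ be a Polish space. We are given measurable maps
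$$(b,\sigma,f):[0,T]\times D\times A\to\R^d\times\R^{d\times d'}\times\R,\qquad g:D\to\R .$$
Throughout, $(b,\sigma,f)(t,\xr,a)$ depends on $\xr$ only through $\xr_{t\wedge}$ and is bounded by a constant $L$. All four maps are $L$-Lipschitz in $\xr$.

A \emph{control} from time $t$ consists of a filtered probability space satisfying the usual conditions, a $d'$-dimensional Brownian motion $W$ on it, a progressive $A$-valued process $\nu$, and a stopping time $\tau\in[t,T]$. In the \emph{European case} we impose $\tau=T$. In the \emph{American case} $\tau$ is free. The two cases are treated together.

We shall let the system run faster or slower. A \emph{speed} is a deterministic step function $\gamma\ge0$ with $\int_0^T\gamma_s\,ds\le2T$. Given a speed and a control, let $X$ be the solution of
\begin{equation}\label{eq:sde}
X=\xr\ \text{ on }[0,t],\qquad dX_s=\gamma_s\,b(s,X,\nu_s)\,ds+\sqrt{\gamma_s}\,\sigma(s,X,\nu_s)\,dW_s\ \text{ on }[t,T].
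\end{equation}
Taking the supremum over all controls, we set
$$
V^\gamma(t,\xr):=\sup\E\Big[\int_t^\tau\gamma_sf(s,X,\nu_s)\,ds+g(X_{\tau\wedge})\Big].
$$
Our object of study is $V:=V^1$, and the speed is $1$ unless stated otherwise. Note that
\begin{equation}\label{eq:zero}
V(t+h,\xr_{t\wedge})=V^\gamma(t,\xr)\quad\text{for }\gamma=1-\1_{[t,t+h]}.
\end{equation}

We use two standard facts. The first is the dynamic programming principle, see \cite{ET}: for $t\le s\le T$,
\begin{equation}\label{eq:dpp}
V^\gamma(t,\xr)=\sup\E\Big[\int_t^{\tau\wedge s}\gamma_rf(r,X,\nu_r)\,dr+\1_{\{\tau<s\}}g(X_{\tau\wedge})+\1_{\{\tau\ge s\}}V^\gamma(s,X)\Big],
\end{equation}
and $V(s,X)+\int_t^sf(r,X,\nu_r)dr$ is a supermartingale under every control.

The second follows from the Burkholder--Davis--Gundy and Gronwall inequalities. Suppose that $\tilde X$ solves \eqref{eq:sde} from $\tilde\xr$, up to additional error terms $\eta_sds+\eta'_sdW_s$. Then, for $q\ge2$ and uniformly in the speed and the control,
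\begin{equation}\label{eq:stab}
\E\|X-\tilde X\|^q\le C_q\,\E\Big[\|\xr_{t\wedge}-\tilde\xr_{t\wedge}\|^q+\Big(\int_t^T|\eta_s|ds\Big)^q+\Big(\int_t^T|\eta'_s|^2ds\Big)^{q/2}\Big].
\end{equation}

\subsubsection{Semiconvexity and time changes}

We fix $\alpha\in(0,1]$.

\begin{Definition}
{\rm (i)} A real function $F$ on a convex subset of a normed space is semiconvex, with constant $L$, if for all $x,x'$ and $\theta\in[0,1]$
$$F((1-\theta)x+\theta x')\le(1-\theta)F(x)+\theta F(x')+L\theta(1-\theta)\|x-x'\|^{1+\alpha}.$$
{\rm (ii)} A time change of $I=[r,r+H]$ is a continuous non-decreasing map $\phi:[0,T]\to[0,T]$ that is the identity outside $(r,r+H)$.
\end{Definition}

Let $F$ be Lipschitz and semiconvex on the whole space. Its difference quotients are monotone up to a vanishing error. Hence the one-sided directional derivative $F'(x;\cdot)$ exists, and it is sublinear. A linear form $p\le F'(x;\cdot)$ is called a \emph{subgradient}. Subgradients exist by the Hahn--Banach theorem, and they satisfy
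\begin{equation}\label{eq:subg}
F(x+y)\ge F(x)+p(y)-L\|y\|^{1+\alpha}.
\end{equation}
Averaging \eqref{eq:subg} gives a form of Jensen's inequality:
\begin{equation}\label{eq:jensen}
F(\E Z)\le\E F(Z)+L\,\E\|Z-\E Z\|^{1+\alpha}.
\end{equation}

The next assumption is in force throughout Section \ref{sec:reg}. It refers to an interval $J=[T_0,T_1]\subset[0,T]$, so that payoffs with finitely many monitoring dates can be treated between two such dates.

\begin{Assumption}\label{ass}
{\rm (i)} The functions $g$ and $f(s,\cdot,a)$, and the components of $\pm b(s,\cdot,a)$ and $\pm\sigma(s,\cdot,a)$, are semiconvex with constant $L$.

\noindent{\rm (ii)} There is a non-decreasing function $m$, with $m(0+)=0$, such that the following holds. Let $I\subset J$ be a closed interval of length $H$, let $\phi$ be a time change of $I$, and let the restriction of $\xr\in D$ to $I$ be continuous. Then, for all $(s,a)$,
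\begin{align*}
|g(\xr\circ\phi)-g(\xr)|&\le L\,m(H)\,\osc_I\,\xr,\\
|\sigma(s,\xr\circ\phi,a)-\sigma(\phi(s),\xr,a)|&\le L\,m(H)\big(\osc_I\,\xr+\1_I(s)\big),\\
|(b,f)(s,\xr\circ\phi,a)-(b,f)(\phi(s),\xr,a)|&\le L\,m(H)\big(\osc_I\,\xr+H^{-1/2}\1_I(s)\big).
\end{align*}
\end{Assumption}

Examples are given in Section \ref{sec:disc}. For $[t,t+H]\subset J$ and $s\in[t,t+H)$, we may apply (ii) to $\xr_{t\wedge}$ with $\phi(s)=t$. This gives
\begin{equation}\label{eq:timecoef}
\begin{aligned}
|\sigma(s,\xr_{t\wedge},a)-\sigma(t,\xr,a)|&\le L\,m(H),\\
|(b,f)(s,\xr_{t\wedge},a)-(b,f)(t,\xr,a)|&\le L\,m(H)H^{-1/2}.
\end{aligned}
\end{equation}

A few statements need one more condition. It holds for averages but not for running maxima, and it is assumed only where we say so.
\begin{itemize}
\item[{\bf(A)}] If $\xr$ and $\xr'$ differ only on $[r,r+H)\subset J$, then $|F(\xr)-F(\xr')|\le L\,m(H)\|\xr-\xr'\|$ for $F=g$, and for $F=(b,\sigma,f)(s,\cdot,a)$ with $s\ge r+H$ and $a\in A$.
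\end{itemize}
The letter $C$ denotes constants that depend only on $L,T,d,d',\alpha$ and $m$.

\subsubsection{Dupire's derivatives of the value function}

The horizontal derivative $\partial_tV(t,\xr)$ is the right derivative of $h\mapsto V(t+h,\xr_{t\wedge})$ at $0$. Since the controlled process does not jump, we realize vertical bumps as limits of steep ramps. For $t\in[T_0,T_1)$ and $y\in\R^d$, let
$$
\xr^{t,h,y}_s:=\xr_{t\wedge s}+y\min\Big(1,\frac{(s-t)^+}h\Big),\qquad
V_{t,\xr}(y):=\lim_{h\searrow0}V(t+h,\xr^{t,h,y}).
$$

\begin{Lemma}\label{lem:basic}
{\rm (i)} $V(t,\cdot)$ is Lipschitz and semiconvex with constant $C$. Moreover,
\begin{equation}\label{eq:speedcont}
|V^\gamma-V^{\gamma'}|^2\le C\int_0^T\big(\sqrt{\gamma_s}-\sqrt{\gamma'_s}\big)^2ds,
\qquad|V(t+h,\xr_{t\wedge})-V(t,\xr)|\le C\sqrt h.
\end{equation}
{\rm (ii)} If $I$, $\phi$, $\xr$ are as in Assumption \ref{ass}(ii) and $I\subset[0,t]$, then
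$$|V(t,\xr\circ\phi)-V(t,\xr)|\le C\,m(H)\,\osc_I\,\xr.$$
{\rm (iii)} The limit $V_{t,\xr}$ exists. It is Lipschitz and semiconvex with constant $C$, and $V_{t,\xr}(0)=V(t,\xr)$.

\noindent{\rm (iv)} Under {\rm (A)}, $V(s,\cdot)$ satisfies the inequality in {\rm (A)} for $s\ge r+H$, with $C$ in place of $L$. Moreover, $V_{t,\xr}(y)=V(t,\xr\oplus_ty)$.
\end{Lemma}

\begin{proof}
In each case we compare rewards under the same control, and then take the supremum.

(i) The Lipschitz property and the first bound in \eqref{eq:speedcont} follow from \eqref{eq:stab}. The second bound then follows from \eqref{eq:zero}. Let $X^\theta$ start from $(1-\theta)\xr+\theta\xr'$. The process $\bar X:=(1-\theta)X^0+\theta X^1$ solves the equation of $X^\theta$ with errors at most $C\theta(1-\theta)\|X^1-X^0\|^{1+\alpha}$. By \eqref{eq:stab},
$$\E\|\bar X-X^\theta\|\le C\theta(1-\theta)\|\xr-\xr'\|^{1+\alpha}.$$
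Since $f$ and $g$ are Lipschitz and semiconvex, each expected reward is semiconvex in $\xr$ with constant $C$. So is their supremum.

(ii) The process $X\circ\phi$ solves \eqref{eq:sde} from $\xr\circ\phi$ with errors at most $Lm(H)\osc_I\xr$. Its reward differs from that of $X$ by at most $Cm(H)\osc_I\xr$. Apply \eqref{eq:stab}.

(iii) For $\eps<h$, the path $\xr^{t,\eps,y}$ is obtained from $\xr^{t,h,y}$ by a time change of $[t,t+h]$. By (ii),
\begin{equation}\label{eq:ramps}
\begin{aligned}
&|V(t+h,\xr^{t,h,y})-V(t+\eps,\xr^{t,\eps,y})|\\
&\qquad\le Cm(h)|y|+|V(t+h,\xr^{t,\eps,y})-V(t+\eps,\xr^{t,\eps,y})|.
\end{aligned}
\end{equation}
The last term is at most $C\sqrt h$. So the limit exists, and it inherits the properties in (i).

(iv) Argue as in (ii), with the process equal to $\xr'$ before the starting time and to $X$ afterwards. The last claim follows because $\xr^{t,h,y}$ and $\xr\oplus_ty$ differ only on $[t,t+h)$.
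\end{proof}

Let $\Xi$ be a standard Gaussian vector in $\R^d$. We define
$$\nabla_\xr V(t,\xr):=\E\big[\Xi\;V_{t,\xr}'(0;\Xi)\big].$$
By Gaussian integration by parts, this is an average of gradients of the sublinear function $V'_{t,\xr}(0;\cdot)$. It is therefore a subgradient of $V_{t,\xr}$ at $0$, and it is the gradient whenever the latter exists. Under (A), that gradient is exactly Dupire's vertical derivative. By construction, $\nabla_\xr V(\cdot,X)$ is bounded and progressively measurable. When $V_{t,\xr}$ has a second order Taylor expansion at $0$, we denote its Hessian by $\nabla^2_\xr V(t,\xr)$.

\subsection{Regularity without ellipticity}

We speak of the \emph{H\"older case} when $m(H)=H^\beta$ with $\beta\in(0,1]$ and $(\alpha,\beta)\ne(1,\frac12)$. We then set
$$\kappa:=\alpha\wedge2\beta.$$
Thus $\kappa=1$ means that $\alpha=1$ and $\beta>\frac12$.

\begin{Theorem}\label{thm:reg}
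Let $t\in[T_0,T_1)$, $0<h\le T_1-t$, $\xr\in D$, $a\in A$, $\xi\in\R^{d'}$ and $y:=\sigma(t,\xr,a)\xi$. In the H\"older case,
\begin{align}
|V(t+h,\xr_{t\wedge})-V(t,\xr)|&\le C\,(T_1-t)^{-\kappa/2}\,h^{(1+\kappa)/2},\label{eq:time}\\
|V_{t,\xr}(y)-V(t,\xr)-\nabla_\xr V(t,\xr)\cdot y|&\le C\,(T_1-t)^{-\kappa/2}\,|\xi|^{1+\kappa}.\label{eq:space}
\end{align}
For a general $m$, the left-hand sides are $o(\sqrt h)$ and $o(|\xi|)$, uniformly in $\xr$, $a$ and $t\le T'$, for each $T'<T_1$.
\end{Theorem}

Inequality \eqref{eq:space} holds for \emph{every} $a$, whether or not it is optimal. We thus obtain regularity in all directions as soon as each direction is seen by some control, even if all the matrices $\sigma\sigma^\top$ are singular.

\begin{Corollary}\label{cor}
The restriction of $V_{t,\xr}$ to the span $E(t,\xr)$ of the ranges of $\sigma(t,\xr,a)$, $a\in A$, is differentiable at $0$. Suppose further that we are in the H\"older case and that, for some $c_0>0$,
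\begin{equation}\label{eq:nd}
\sup_{a\in A}|\sigma(t,\xr,a)^\top y|\ge c_0|y|\quad\text{for all }(t,\xr,y).
\end{equation}
Then, for $T'<T_1$, there is $C'$ such that, for $T_0\le t\le t+h\le T'$ and all $\xr,\xr',y$,
\begin{align*}
|V_{t,\xr}(y)-V(t,\xr)-\nabla_\xr V(t,\xr)\cdot y|&\le C'|y|^{1+\kappa},\\
|\nabla_\xr V(t+h,\xr_{t\wedge})-\nabla_\xr V(t,\xr')|&\le C'\big(h^{\kappa/2}+\|\xr-\xr'\|^{\kappa/(1+\kappa)}\big).
\end{align*}
If {\rm (A)} holds as well, then $|\nabla_\xr V(t,\xr\oplus_ty)-\nabla_\xr V(t,\xr)|\le C'|y|^\kappa$.
\end{Corollary}

At the top of the scale, the Bellman equation holds with genuine derivatives. We set
$$\mathcal BV:=\sup_{a\in A}\Big\{b(\cdot,a)\cdot\nabla_\xr V+\frac12\mathrm{Tr}\big[\sigma\sigma^\top(\cdot,a)\nabla_\xr^2V\big]+f(\cdot,a)\Big\}.$$

\begin{Theorem}\label{thm:eq}
Let $\kappa=1$, and fix $t\in[T_0,T_1)$ and $\xr\in D$.

\noindent{\rm (i)} The derivative $\partial_tV(t,\xr)$ exists, and $|\partial_tV(t,\xr)|\le C(T_1-t)^{-1/2}$.

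\noindent{\rm (ii)} Assume {\rm (A)}. For Lebesgue-almost every $y\in\R^d$, the following holds at the point $(t,\xr\oplus_ty)$. The Hessian $\nabla^2_\xr V$ exists, $\sup_a|\sigma^\top\nabla^2_\xr V\sigma|\le C(T_1-t)^{-1/2}$, and
\begin{align*}
\partial_tV+\mathcal BV&=0\quad\text{in the European case},\\
\max\{\partial_tV+\mathcal BV,\;g-V\}&=0\quad\text{in the American case}.
\end{align*}
\end{Theorem}

Finally, we decompose the value along an arbitrary controlled path, which may be fully degenerate.

\begin{Theorem}\label{thm:ito}
For every $(t,\xr)$ and every control, there is a continuous non-decreasing adapted process $K$ such that, on $J\cap[t,T]$,
$$dV(s,X)=\nabla_\xr V(s,X)\cdot\sigma(s,X,\nu_s)\,dW_s-f(s,X,\nu_s)\,ds-dK_s.$$
If $\kappa=1$, then $dK_s=k_sds$ with $0\le k_s\le C(T_1-s)^{-1/2}$.
\end{Theorem}

The proofs rest on the following proposition. Its first part says that the way time is spent inside a window hardly matters. Its second part says that the value is almost convex in the total amount of time available.

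\begin{Proposition}\label{prop:key}
Fix $\xr\in D$ and $I=[t,t+H]\subset J$. For $\ell\in[H/2,2H]$, let $u(\ell)$ denote $V^\gamma(t,\xr)$ for the speed equal to $\ell/H$ on $I$ and to $1$ elsewhere. In particular, $u(H)=V(t,\xr)$.

\noindent{\rm (i)} If $\gamma$ is any speed equal to $1$ outside $I$, with $\int_I\gamma_sds=\ell$, then
$$|V^\gamma(t,\xr)-u(\ell)|\le C\sqrt H\,m(H).$$
{\rm (ii)} If $H/2\le\ell_0<\ell_2\le2H$, $k:=\ell_2-\ell_0$ and $\ell_1=(1-\theta)\ell_0+\theta\ell_2$ with $\theta\in[0,1]$, then
$$u(\ell_1)\le(1-\theta)u(\ell_0)+\theta u(\ell_2)+\frac kH\big(u(\ell_2)-u(\ell_0)\big)^++C\Big(\frac k{\sqrt H}\Big)^{1+\alpha}.$$
\end{Proposition}

\begin{proof}
(i) By \eqref{eq:speedcont}, it suffices to compare two strictly positive speeds $\gamma$ and $\tilde\gamma$ that equal $1$ outside $I$ and have integral $\ell$ over $I$. The identity $\int_0^{\phi(s)}\gamma=\int_0^s\tilde\gamma$ defines a bijective, piecewise linear time change $\phi$ of $I$, and $\tilde\gamma=(\gamma\circ\phi)\,\phi'$.

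Take a control, and let $X$ be the corresponding solution at speed $\gamma$. In the filtration changed by $\phi$, define a new control by
$$d\tilde W_s:=\phi'(s)^{-1/2}dW_{\phi(s)},\qquad\tilde\nu:=\nu\circ\phi,\qquad\tilde\tau:=\phi^{-1}(\tau).$$
The process $\tilde X:=X\circ\phi$ satisfies
$$d\tilde X_s=\tilde\gamma_s\,b(\phi(s),X,\tilde\nu_s)\,ds+\sqrt{\tilde\gamma_s}\,\sigma(\phi(s),X,\tilde\nu_s)\,d\tilde W_s.$$
We have $\int_I\tilde\gamma\le2H$. By Assumption \ref{ass}(ii), $\tilde X$ therefore solves \eqref{eq:sde} at speed $\tilde\gamma$ with errors such that
$$\int_t^T|\eta_s|ds+\Big(\int_t^T|\eta'_s|^2ds\Big)^{1/2}\le Cm(H)\big(\osc_IX+\sqrt H\big).$$
The same quantity bounds the difference between the rewards of $X$ and $\tilde X$, because $\tilde X_{\tilde\tau\wedge}=X_{\tau\wedge}\circ\phi$. Since $\E(\osc_IX)^2\le CH$, estimate \eqref{eq:stab} gives
$$V^\gamma(t,\xr)\le V^{\tilde\gamma}(t,\xr)+C\sqrt H\,m(H).$$
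We conclude by exchanging the two speeds.

(ii) We first show that $\lambda\mapsto u(\lambda^2)$ is semiconvex with constant $C$. Let $F$ be bounded, Lipschitz and semiconvex. Then so is $(\lambda,\xr)\mapsto\lambda F(\xr)$ on $[0,\sqrt{2T}]\times D$. Indeed, interpolating a product only adds the term
$$\theta(1-\theta)(\lambda-\lambda')(F(\xr)-F(\xr')),$$
and $|F(\xr)-F(\xr')|\le C\|\xr-\xr'\|^\alpha$. The same then holds for $\lambda^2F(\xr)$.

For $\ell=\lambda^2$, the data on $I$ are $H^{-1}\lambda^2b$, $H^{-1/2}\lambda\sigma$ and $H^{-1}\lambda^2f$. In \eqref{eq:stab} and in the reward, the powers of $H$ are exactly compensated by the length of $I$. So the proof of Lemma \ref{lem:basic}(i) applies to the parameter $\lambda$, with a constant independent of $H$.

Now let $\lambda_i:=\sqrt{\ell_i}$. Then $\lambda_1=(1-\theta')\lambda_0+\theta'\lambda_2$, where $\theta'=\theta(\lambda_2+\lambda_0)/(\lambda_1+\lambda_0)$. Since $\lambda_0^2\ge H/2$, we have $0\le\theta'-\theta\le k/H$ and $\lambda_2-\lambda_0\le k/\sqrt H$. The claim is the semiconvexity inequality at these three points.
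\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:reg}.}
For $[t,t+h]\subset J$, define the gain from $h$ additional units of time by
$$e(t,h):=\sup_{\xr\in D}\big(V^\gamma(t,\xr)-V(t,\xr)\big)^+,\qquad\gamma=1+\1_{[t,t+h]}.$$
By \eqref{eq:speedcont}, $e(t,h)\le C\sqrt h$.

\medskip\noindent 1. \emph{A recursive inequality.} Let $2h\le H\le T_1-t$ and $t':=t+H-2h$. We claim that
\begin{equation}\label{eq:rec}
e(t,h)\le\Big(\frac12+\frac{2h}H\Big)e(t',2h)+C\Big(\frac h{\sqrt H}\Big)^{1+\alpha}+C\sqrt H\,m(H).
\end{equation}
Fix $\xr$ and let $u$ be as in Proposition \ref{prop:key}. Part (i) of that proposition gives
$$V^\gamma(t,\xr)\le u(H+h)+C\sqrt H\,m(H),\qquad u(H+2h)\le V^{\tilde\gamma}(t,\xr)+C\sqrt H\,m(H),$$
where $\gamma=1+\1_{[t,t+h]}$ and $\tilde\gamma=1+\1_{[t',t'+2h]}$. Since $\tilde\gamma=1$ before $t'$, formula \eqref{eq:dpp} at time $t'$ yields $V^{\tilde\gamma}(t,\xr)\le u(H)+e(t',2h)$. Now \eqref{eq:rec} follows from part (ii), applied at the points $H$, $H+h$ and $H+2h$.

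\medskip\noindent 2. \emph{Iteration.} Put $R:=T_1-t$. We show that, in the H\"older case,
\begin{equation}\label{eq:e}
e(t,h)\le CR^{-\kappa/2}h^{(1+\kappa)/2},
\end{equation}
and that $e(t,h)=o(\sqrt h)$ uniformly in $t\le T'$ for a general $m$.

Let $h_k:=2^kh$. For a constant $N$ fixed below, let $n$ be the largest integer with $Nh_n\le R$. We may assume that $n\ge1$, since otherwise \eqref{eq:e} follows from $e(t,h)\le C\sqrt h$. We shall choose windows $H_k\ge2h_k$ with $\sum_{k<n}H_k\le Nh_n$, and set
$$t_0:=t,\qquad t_{k+1}:=t_k+H_k-2h_k.$$
Then \eqref{eq:rec} applies to $(t_k,h_k,H_k)$ for every $k<n$. Let $e_k:=e(t_k,h_k)\,h_k^{-(1+\kappa)/2}$. Since $h_n>R/(2N)$, we have $e_n\le CR^{-\kappa/2}$.

\smallskip
a. If $\kappa<1$, choose $N\ge2$ such that $q:=(\frac12+\frac2N)2^{(1+\kappa)/2}<1$, and take $H_k:=Nh_k$. Then $e_k\le q\,e_{k+1}+C$, which gives \eqref{eq:e}.

\smallskip
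b. For a general $m$, make the same choice with $\kappa$ replaced by $0$. We obtain
$$\frac{e(t,h)}{\sqrt h}\le Cq^n+C\sum_{k<n}q^k\big(h_k^{\alpha/2}+m(Nh_k)\big).$$
This tends to $0$ with $h$ by dominated convergence, uniformly in $t\le T'$.

\smallskip
c. If $\kappa=1$, the ratio $H_k/h_k$ has to grow at small scales. Let
\begin{equation}\label{eq:delta}
\delta:=\frac{2\beta-1}{2\beta+3}\in(0,\tfrac15],\qquad\text{so that}\qquad(1-\delta)\big(\beta+\tfrac12\big)=1+\delta.
\end{equation}
Take $N:=3$ and
$$H_k:=2^{1+\delta(n-k)}h_k=2^{1-(1-\delta)(n-k)}h_n.$$
Then $\sum_{k<n}H_k\le3h_n$. By \eqref{eq:delta}, both $h_k/H_k$ and $H_k^{\beta+1/2}/h_k$ are at most $C2^{-\delta(n-k)}$. Dividing \eqref{eq:rec} by $h_k$ gives
$$e_k\le\big(1+C2^{-\delta(n-k)}\big)e_{k+1}+C2^{-\delta(n-k)}.$$
The errors are summable, uniformly in $n$. Hence $e_0\le C(1+e_n)$, which is \eqref{eq:e}.

\medskip
From now on, $\varpi(h)$ denotes a quantity that is at most $CR^{-\kappa/2}h^{(1+\kappa)/2}$ in the H\"older case, and is uniformly $o(\sqrt h)$ in general. The terms $h$, $h^{(1+\alpha)/2}$ and $\sqrt h\,m(2h)$ are of this kind.

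\medskip\noindent 3. \emph{Regularity in time.} By \eqref{eq:speedcont}, we may assume that $2h\le R$. Apply Proposition \ref{prop:key}(i) with $H=2h$ to the speed equal to $0$ on $[t,t+h]$ and to $2$ on $(t+h,t+2h]$. This gives
$$V(t,\xr)\le V(t+h,\xr_{t\wedge})+e(t+h,h)+C\sqrt h\,m(2h)\le V(t+h,\xr_{t\wedge})+\varpi(h).$$
Conversely, any control satisfies $\|\E X_{(t+h)\wedge}-\xr_{t\wedge}\|\le Lh$. By \eqref{eq:dpp} and \eqref{eq:jensen},
$$V(t,\xr)\ge\E V(t+h,X)-Lh\ge V(t+h,\xr_{t\wedge})-Ch^{(1+\alpha)/2}.$$
This proves the estimate in time. Inserting it in \eqref{eq:ramps} and letting $\eps\to0$, we also get
\begin{equation}\label{eq:ramp2}
|V(t+h,\xr^{t,h,y})-V_{t,\xr}(y)|\le Cm(h)|y|+\varpi(h).
\end{equation}

\medskip\noindent 4. \emph{Ramps are almost the worst extensions.} Let $\xr$ be continuous on $I=[t,t+h]$. Put $y:=\xr_{t+h}-\xr_t$ and $\rho:=\osc_I\xr$. Cut $I$ into $n$ equal pieces, and let $\phi_j$ be the time change of $I$ that maps the $j$-th piece affinely onto $I$.

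On $[0,t+h]$, the average of the paths $\xr\circ\phi_j$ lies within $\rho$ of each of them, and within $2\rho/n$ of $\xr^{t,h,y}$. Apply \eqref{eq:jensen} to $V(t+h,\cdot)$, use Lemma \ref{lem:basic}(ii), and let $n\to\infty$. This gives
$$V(t+h,\xr^{t,h,y})\le V(t+h,\xr)+C\big(m(h)\rho+\rho^{1+\alpha}\big).$$
Together with \eqref{eq:ramp2}, we obtain
\begin{equation}\label{eq:lower}
V(t+h,\xr)\ge V_{t,\xr}(\xr_{t+h}-\xr_t)-C\big(m(h)\rho+\rho^{1+\alpha}\big)-\varpi(h).
\end{equation}

\medskip\noindent 5. \emph{Regularity in space.} Let $h:=|\xi|^2$. If $h>R$, then \eqref{eq:space} follows from the Lipschitz bound, so we assume that $0<h\le R$. Write $\sigma_0:=\sigma(t,\xr,a)$ and
$$\Phi(\zeta):=V_{t,\xr}(\sigma_0\zeta)-V(t,\xr)-\nabla_\xr V(t,\xr)\cdot\sigma_0\zeta,\qquad\zeta\in\R^{d'}.$$
This function is semiconvex, and $\Phi(\zeta)\ge-C_0|\zeta|^{1+\alpha}$ for a constant $C_0$, by \eqref{eq:subg}.

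Use the constant control $a$, and put $G:=W_{t+h}-W_t$. By \eqref{eq:timecoef}, $\E|X_{t+h}-\xr_t-\sigma_0G|\le\varpi(h)$. So the inequality $V(t,\xr)\ge\E V(t+h,X)-Lh$, combined with \eqref{eq:lower}, gives
$$\E\Phi(G)\le\varpi(h).$$
By \eqref{eq:jensen}, $\Phi(\xi)$ is at most $Ch^{(1+\alpha)/2}$ plus the mean of $\Phi$ over the ball of centre $\xi$ and radius $\sqrt h$. The uniform density on this ball is at most $C$ times the density of $G$. Since $\Phi+C_0|\cdot|^{1+\alpha}\ge0$, it follows that
$$-C_0|\xi|^{1+\alpha}\le\Phi(\xi)\le C\,\E\big[\Phi(G)+C_0|G|^{1+\alpha}\big]+Ch^{(1+\alpha)/2}\le\varpi(|\xi|^2).$$
This is the estimate in space.\qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor}.}
By \eqref{eq:jensen}, the upper bound of Theorem \ref{thm:reg} extends to convex combinations of vectors $\sigma(t,\xr,a)\xi$ with $|\xi|\le r$, with an additional error $Cr^{1+\alpha}$. These combinations contain a ball of $E(t,\xr)$ of radius proportional to $r$. Under \eqref{eq:nd}, their closure contains the ball of $\R^d$ of radius $c_0r$, as one sees by comparing support functions. The lower bound is \eqref{eq:subg}. This proves the differentiability and the first estimate.

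Suppose that two functions have such an expansion at $0$ and differ by at most $\eta$ on the ball of radius $r$. Their gradients at $0$ then differ by at most $2\eta/r+2C'r^\kappa$. We apply this three times.
\begin{itemize}
\item For $V_{t,\xr}$ and $V_{t,\xr'}$, take $\eta=C\|\xr-\xr'\|$ and $r=\eta^{1/(1+\kappa)}$.
\item For $V_{t,\xr}$ and $V_{t+h,\xr_{t\wedge}}$, we may assume that $t+2h\le T_1$. Take $r=\sqrt h$. By \eqref{eq:ramp2} and Lemma \ref{lem:basic}(ii), both functions are within $C'h^{(1+\kappa)/2}$ of $y\mapsto V(t+2h,\xr^{t,2h,y})$ on that ball.
\item Under (A), we have $V_{t,\xr\oplus_ty}=V_{t,\xr}(y+\cdot)$. For $r=|y|$, this function differs from $V_{t,\xr}+\nabla_\xr V(t,\xr)\cdot y$ by at most $C'r^{1+\kappa}$ on that ball.
\end{itemize}
The remaining estimates follow.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:eq}.}
In this proof, constants may also depend on $T_1-t$. Let $\delta$ be as in \eqref{eq:delta}. For small $h$, we use Proposition \ref{prop:key} with $H:=h^{1-\delta}$, so that
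$$h^2/H=H^{\beta+1/2}=h^{1+\delta}.$$
By \eqref{eq:zero} and part (i) of that proposition,
\begin{equation}\label{eq:uV}
u(H-k)=V(t+k,\xr_{t\wedge})+O(h^{1+\delta}),\qquad0\le k\le h.
\end{equation}

\noindent 1. \emph{The horizontal derivative.} Let $Q(k):=(V(t+k,\xr_{t\wedge})-V(t,\xr))/k$, which is bounded by \eqref{eq:time}. Apply Proposition \ref{prop:key}(ii) at the points $H-h$, $H-k$ and $H$. With \eqref{eq:uV}, it gives
$$Q(k)\le Q(h)+Ch^\delta\qquad\text{for }h/2\le k\le h.$$
Summing over dyadic scales, the same inequality holds for all $0<k\le h$, with a larger $C$. Thus $\limsup_{k\searrow0}Q(k)\le\liminf_{h\searrow0}Q(h)$, and the limit exists. Its bound is \eqref{eq:time}. This proves (i).

\medskip
Now assume (A), and let $v(y):=V(t,\xr\oplus_ty)=V_{t,\xr}(y)$. Since $v+C|\cdot|^2$ is convex, Alexandrov's theorem gives a second order expansion of $v$ at almost every $y$. At these points, the bound on $\sigma^\top\nabla^2_\xr V\sigma$ follows from \eqref{eq:space}. In the American case, we also have $V\ge g$ there. It remains to prove two inequalities.

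\medskip\noindent 2. \emph{We have $\partial_tV+\mathcal BV\ge0$ wherever $\nabla^2_\xr V$ exists and, in the American case, $V>g$.} We may assume that the point is $(t,\xr)$, with $\xr=\xr_{t\wedge}$. Let $\eps:=h^3$ and $\gamma:=1+(h/\eps)\1_{[t,t+\eps]}$. By Proposition \ref{prop:key}(i),
$$u(H+h)=V^\gamma(t,\xr)+O(h^{1+\delta}).$$
The same proposition, with \eqref{eq:e}, \eqref{eq:time} and \eqref{eq:uV}, shows that $u(H+h)-u(H-h)\le Ch$. Part (ii), at the points $H-h$, $H$ and $H+h$, then gives
\begin{equation}\label{eq:sub}
V(t,\xr)-V(t+h,\xr)\le V^\gamma(t,\xr)-V(t,\xr)+Ch^{1+\delta}.
\end{equation}

We bound $V^\gamma(t,\xr)$ using \eqref{eq:dpp} at time $t+\eps$. Given a control, let
$$\zeta:=\tau\wedge(t+\eps),\qquad Y:=X_\zeta-\xr_t,\qquad\rho:=\osc_{[t,t+\eps]}X.$$
All the $L^q$-norms of $\rho$ are $O(\sqrt h)$. On $\{\tau\ge t+\eps\}$, Lemma \ref{lem:basic}(iv) and \eqref{eq:speedcont} give
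$$V(t+\eps,X)\le v(Y)+C\sqrt\eps\,(1+\rho).$$
The event $\{\tau<t+\eps\}$ occurs only in the American case. There we put $2c:=V(t,\xr)-g(\xr)>0$, and we have
$$g(X_{\tau\wedge})\le v(Y)-2c+C\rho\le v(Y)-c+C_c\,\rho^3.$$

Replacing $v(Y)$ by its Taylor polynomial costs $o(h)$ in expectation, uniformly in the control. Apply It\^o's formula to this polynomial, and freeze the data at $(t,\xr)$ by means of \eqref{eq:timecoef}. The expectation in \eqref{eq:dpp} is then at most
$$V(t,\xr)+\mathcal BV(t,\xr)\,\E\int_t^\zeta\gamma_sds-c\,\P[\tau<t+\eps]+o(h).$$
The integral is at most $h+\eps$, with equality on $\{\tau\ge t+\eps\}$. So, for small $h$,
$$V^\gamma(t,\xr)\le V(t,\xr)+h\,\mathcal BV(t,\xr)+o(h).$$
The claim follows from \eqref{eq:sub}.

\medskip\noindent 3. \emph{We have $\partial_tV+\mathcal BV\le0$ at $(t,\xr\oplus_ty)$ for almost every $y$.} Fix $a\in A$, and let
$$(\bar b,\bar\sigma,\bar f)(y):=(b,\sigma,f)(t,\xr\oplus_ty,a).$$
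Let $Y^y$ be the diffusion with coefficients $(\bar b,\bar\sigma)$, started from $y$ at time $t$. Denote by $(P_h)$ its semigroup and by $\mathcal L$ its generator. Put
$$q_h(y):=\big(V(t+h,\xr\oplus_ty)-v(y)\big)/h.$$
By Step 1, $q_h$ converges boundedly and pointwise to $q(y):=\partial_tV(t,\xr\oplus_ty)$.

Let $X$ start from $(t,\xr\oplus_ty)$ under the constant control $a$. For $s\le t+h$, the paths $X_{s\wedge}$ and $\xr\oplus_t(X_s-\xr_t)$ differ only on $[t,s)$. By (A), \eqref{eq:timecoef} and \eqref{eq:stab},
$$\E|X_{t+h}-\xr_t-Y^y_{t+h}|\le Ch^{\beta+1/2}=o(h).$$
Hence \eqref{eq:dpp} and Lemma \ref{lem:basic}(iv) give
$$v(y)\ge P_h(v+hq_h)(y)+h\bar f(y)+o(h).$$
Wherever $v$ has a second order expansion, it follows that
\begin{equation}\label{eq:super}
\mathcal Lv(y)+\bar f(y)+\limsup_{h\searrow0}P_hq_h(y)\le0.
\end{equation}

By Assumption \ref{ass}(i) with $\alpha=1$, the coefficients $\bar b$ and $\bar\sigma$ belong to $W^{2,\infty}$. This implies that
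$$\int P_h\psi\,dy\le e^{Ch}\int\psi\,dy\qquad\text{for }\psi\ge0.$$
For smooth coefficients, one integrates Kolmogorov's equation over $\R^d$ and uses that $\mathcal L^*1$ is bounded. The general case follows by mollification and Fatou's lemma.

Thus the operators $P_h$ are uniformly bounded on $L^1$, and they converge to the identity on bounded continuous functions. Since $q_h\to q$ boundedly, we deduce that $P_hq_h\to q$ in $L^1_{\rm loc}$, hence almost everywhere along a subsequence. By \eqref{eq:super}, $q+\mathcal Lv+\bar f\le0$ almost everywhere.

Finally, the family of functions $(\bar b,\bar\sigma,\bar f)$, indexed by $a\in A$, is separable for locally uniform convergence. So one null set serves for all $a$.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:ito}.}
By Lemma \ref{lem:basic}(i), the supermartingale $V(\cdot,X)+\int f\,ds$ is continuous. We work on $[t\vee T_0,T']$ for some $T'<T_1$, and write $\E_s$ for the conditional expectation at time $s$. Let $p_s:=\nabla_\xr V(s,X)$ and
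$$r_{s,h}:=V(s+h,X)-V(s,X)-p_s\cdot(X_{s+h}-X_s).$$
By \eqref{eq:lower} and \eqref{eq:subg}, $\E_s[r_{s,h}^-]\le\varpi(h)$. By the supermartingale property, $\E_s[r_{s,h}]\le Ch$. So $\E|r_{s,h}|=o(\sqrt h)$. Lemma \ref{lem:basic}(i) also gives $\E r_{s,h}^4\le Ch^2$. By H\"older's inequality, $\E r_{s,h}^2=o(h)$, uniformly in $s$.

The continuous semimartingale $U:=V(\cdot,X)-\int p\cdot dX$ therefore satisfies
$$\frac1h\int\E(U_{s+h}-U_s)^2ds\le o(1)+\frac Ch\int\!\!\int_s^{s+h}\E|p_{s'}-p_s|^2ds'ds.$$
The right-hand side tends to $0$, because translations are continuous in $L^2$. For a continuous semimartingale, $h^{-1}\int(U_{s+h}-U_s)^2ds$ converges in probability to the quadratic variation, see \cite{RV}. Hence $U$ has finite variation.

It follows that
$$-K:=V(\cdot,X)+\int f\,ds-\int p\cdot\sigma\,dW$$
is a continuous supermartingale of finite variation, and so it is non-increasing. Letting $T'\nearrow T_1$ gives the decomposition.

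Moreover, $\E_s[K_{s+h}-K_s]\le\E_s[r_{s,h}^-]+Ch\le\varpi(h)$. If $\kappa=1$, then $C(T_1-T')^{-1/2}s-K_s$ is thus a continuous submartingale of finite variation up to time $T'$, so it is non-decreasing. As $T'$ is arbitrary, this gives the bound on $k$.\qed

\subsection{Discussion of the assumptions}\label{sec:disc}

\subsubsection{Examples of admissible data}

\begin{Example}\label{ex:data}
(i) \emph{Averages.} Let $\mu$ be a finite measure with no atom in $J$, and let $p\in[1,\infty)$. Suppose that $g$ is Lipschitz for the norm $|\xr_T|+\|\xr\|_{L^p(\mu)}$. Then it satisfies Assumption \ref{ass}(ii) and (A), with
$$m(H)=\sup_r\mu([r,r+H]\cap J)^{1/p}.$$
For the Lebesgue measure, $\beta=1/p$. Atoms at the endpoints of $J$ do not affect Assumption \ref{ass}(ii).

\smallskip
(ii) \emph{Extrema.} Let $d=1$. The functionals $\sup_s\xr_s$, $-\inf_s\xr_s$ and $\sup_{r\le s}(\xr_r-\xr_s)$ are convex, Lipschitz and invariant under time changes. Let $g$ be a Lipschitz semiconvex function of these, of $\xr_T$, and of finitely many averages with bounded densities. If this function is non-decreasing in its first three arguments, then $g$ satisfies Assumption \ref{ass} with $\beta=1$.

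For constant coefficients, and $\xr$ continuous at $t>0$, we still have $V_{t,\xr}(y)=V(t,\xr\oplus_ty)$. Indeed, replacing a jump by a monotone ramp does not change the three extrema.

\smallskip
(iii) \emph{Coefficients.} Let $(b,\sigma,f)(s,\xr,a)=(\hat b,\hat\sigma,\hat f)(s,\xr_{s\wedge},a)$, where the maps on the right satisfy, in their second argument, the inequality required of $g$. We have $(\xr\circ\phi)_{s\wedge}=\xr_{\phi(s)\wedge}\circ\phi$. So Assumption \ref{ass}(ii) holds with $m(H)=H^\beta$ if $\hat\sigma$ is $\beta$-H\"older in its first argument and $(\hat b,\hat f)$ is $(\beta-\frac12)$-H\"older. For $\beta\le\frac12$, no time regularity of $(\hat b,\hat f)$ is needed.
\end{Example}

Our assumptions do not cover pointwise delays in general, nor running maxima inside $b$ and $\sigma$.

\subsubsection{Sharpness}

In the following examples, $d=1$, $b=f=0$, and we are in the European case.

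\begin{Example}
(i) \emph{The role of $\alpha$.} Let $\sigma=a\in[0,1]$ and $g(\xr)=\psi(\xr_T)$, with $\psi$ concave and Lipschitz. Then $V(t,\xr)=\psi(\xr_t)$. So the exponent in \eqref{eq:space} cannot exceed $1+\alpha$, and semiconvexity cannot be dropped.

\smallskip
(ii) \emph{The role of $\beta$.} Let $\sigma=1$, $T=1$ and $g(\xr)=\int_0^1|\xr_s|s^{\beta-1}ds$, with $\beta\le\frac12$. This payoff is convex and satisfies Assumption \ref{ass} and (A), with $m(H)=H^\beta$. For $h=y^2\le s$, both $\E|W_s|-\E|W_{s-h}|$ and $\E|y+W_s|-\E|W_s|$ are at least $ch/\sqrt s$. Hence
$$\min\big\{V(0,0)-V(h,0),\;V_{0,0}(y)-V(0,0)\big\}\ge c\,h\int_h^1s^{\beta-3/2}ds,$$
while $\nabla_\xr V(0,0)=0$ by symmetry. The right-hand side is of order $h^{\beta+1/2}$ if $\beta<\frac12$, and of order $h\log(1/h)$ if $\beta=\frac12$. So both estimates of Theorem \ref{thm:reg} are sharp in $\beta$, and both fail at $(\alpha,\beta)=(1,\frac12)$.

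\smallskip
(iii) \emph{The role of {\rm (A)}.} Let $\sigma=1$ and $g(\xr)=\sup_s\xr_s$. If $\xr_t+y>\sup_{s<t}\xr_s$, then $V(t,\xr\oplus_ty)=\xr_t+y+\sqrt{2(T-t)/\pi}$. On this half-line, the second derivative in $y$ vanishes but the horizontal derivative does not. Thus, with Dupire's derivatives, Theorem \ref{thm:eq}(ii) fails without (A).
\end{Example}

\section{Applications in mathematical finance}\label{sec:fin}

\subsection{Superhedging of European and American options}

Let $b=f=0$. Let $\mathcal P$ be the set of laws of $X$, started from a given $x_0$ at time $0$, as the control varies. We regard $X$ as a vector of discounted prices, and $\mathcal P$ as the set of models considered possible.

A capital $c$ and a bounded predictable strategy $Z$ on the canonical space \emph{superhedge} $g$ if
$$c+\int_0^sZ_r\cdot dX_r\ge g(X_{s\wedge})\quad\P\text{-a.s., for all }\P\in\mathcal P.$$
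This is required at $s=T$ in the European case, and at all $s\le T$ in the American case.

\begin{Proposition}\label{prop:hedge}
Suppose that Assumption \ref{ass} holds on each interval of a finite partition of $[0,T]$.

\noindent{\rm (i)} The least superhedging capital is $V(0,x_0)$, and it is attained with $Z=\nabla_\xr V(\cdot,X)$. This is the true derivative of the price along the subspace $E(\cdot,X)$ in which the assets can move.

\noindent{\rm (ii)} On each interval $[T_0,T_1]$ of the partition for which $\kappa=1$, the surplus
$$V(0,x_0)+\int_0^sZ_r\cdot dX_r-V(s,X)$$
is absolutely continuous under every model, with density in $[0,C(T_1-s)^{-1/2}]$.

\noindent{\rm (iii)} (Smooth fit.) In the American case, let $t<T$ and $V(t,\xr)=g(\xr_{t\wedge})$. Then $y\mapsto\lim_{h\searrow0}g(\xr^{t,h,y})$ is differentiable at $0$ along $E(t,\xr)$, with the same derivative as $V_{t,\xr}$.
\end{Proposition}

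\begin{proof}
Under any control, the gain of a bounded strategy is a martingale. So $c\ge V(0,x_0)$ for every superhedge. Conversely, we apply Theorem \ref{thm:ito} on each interval and add up. This shows that the surplus is the non-negative process $K$. We have $V(T,\cdot)=g$, and $V(s,X)\ge g(X_{s\wedge})$ in the American case. With Corollary \ref{cor}, this proves (i) and (ii).

The limit in (iii) exists by Assumption \ref{ass}(ii). It is semiconvex, lies below $V_{t,\xr}$, and touches it at $0$. The claim follows from \eqref{eq:subg} and Corollary \ref{cor}.
\end{proof}

\begin{Remark}
The pricing duality itself is known for much rougher European claims, see \cite{DM,NN}. What we add is the regularity of the price and the resulting description of the hedge. The process $K$ is the non-decreasing component of the second order backward SDE of \cite{STZ}. Its absolute continuity is necessary for a representation with a second order term, as studied in \cite{PSZ}. Part (ii) establishes this absolute continuity without any lower bound on the volatility.
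\end{Remark}

\subsection{The uncertain volatility model}

Let $A$ be a compact set of $d\times d'$ matrices whose ranges span $\R^d$, and let $\sigma(\cdot,a)=a$. Then \eqref{eq:nd} holds by compactness of the unit sphere. The model of \cite[Section 3.2]{BLT} corresponds to $d=1$ and $A=[\underline\sigma,\overline\sigma]$, with $0\le\underline\sigma<\overline\sigma$.

\begin{Proposition}\label{prop:uvm}
Let $g$ be semiconvex and Lipschitz for the norm of $L^1(\mu)$, where $\mu$ is a finite measure with finitely many atoms.

\noindent{\rm (i)} At every time $t<T$ that is not an atom of $\mu$, $V$ is vertically differentiable in Dupire's sense. This derivative is an optimal superhedge.

\noindent{\rm (ii)} Suppose that $\alpha=1$ and that the atomless part of $\mu$ has a bounded density. Let $t<T$ not be an atom, and let $T_1$ be the next atom, or $T$ if there is none. Then $|\partial_tV(t,\cdot)|$ and the Lipschitz constant of $y\mapsto\nabla_\xr V(t,\xr\oplus_ty)$ are at most $C(T_1-t)^{-1/2}$, where $C$ also depends on $A$. Moreover, the equation of Theorem \ref{thm:eq}(ii) holds.
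\end{Proposition}

\begin{proof}
By Example \ref{ex:data}(i), Assumption \ref{ass} holds on the closed intervals between consecutive atoms. Condition (A) holds on $J=[t,T_1]$ if $t$ is not an atom. Hence (i) follows from Lemma \ref{lem:basic}(iv), Corollary \ref{cor} and Proposition \ref{prop:hedge}. In (ii) we have $\beta=1$, so Theorem \ref{thm:eq} applies. The Lipschitz bound is that of Corollary \ref{cor}, whose proof carries over the factor $(T_1-t)^{-1/2}$ from \eqref{eq:space}.
\end{proof}

\begin{Remark}
Assumption 3.8(i) of \cite{BLT} asks that $g$ be $L^1(\mu)$-Lipschitz, with $\alpha$-H\"older derivatives along indicators of intervals. We read it as including intervals that contain $T$. It then gives semiconvexity along step functions, hence on $D$ by density. So Proposition \ref{prop:uvm}(i) contains the hedging result \cite[Proposition 3.10]{BLT}, without their algebraic condition and in any dimension. By Example \ref{ex:data}(ii) and Proposition \ref{prop:hedge}, the price is also Lipschitz in time before maturity, and hedged by its delta, for convex payoffs that mix averages and extrema as in that example.
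\end{Remark}

We end by showing that, without the algebraic condition, the restrictions on $\mu$ are needed even for smooth payoffs.

\begin{Example}
Let $d=1$, $A=[\underline\sigma,\overline\sigma]$ and $T=3$, in the European case. For a finite positive measure $\mu_0$ on $[0,1]$, consider
$$g(\xr):=\sin\Big(\int_{[0,1]}\xr\,d\mu_0\Big)\Big[\cos\Big(\int_2^3\xr_sds-\int_1^2\xr_sds\Big)-c\Big].$$
Choose $c$ strictly between the expectations of the cosine under the constant volatilities $\underline\sigma$ and $\overline\sigma$. After time $1$, the controller can give either sign to the expectation of the bracket, whatever the past. So there are $c_+,c_->0$ with
$$V(1,\xr)=c_+\Big(\sin\int\xr\,d\mu_0\Big)^++c_-\Big(\sin\int\xr\,d\mu_0\Big)^-.$$

If $\mu_0=\delta_1$, then $V$ has no vertical derivative at $(1,0)$. Now let $\mu_0(ds)=(1-s)^{\beta-1}ds$ with $\beta<\frac12$. Starting from $(1-h,0)$ with volatility $\overline\sigma$, the variable $\int X\,d\mu_0$ is Gaussian, with variance of order $h^{1+2\beta}$. Therefore $V(1-h,0)-V(1,0)\ge c'h^{\beta+1/2}$ for some $c'>0$ and small $h$. The exponent in \eqref{eq:time} is thus attained by a smooth function of two averages.
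\end{Example}

\end{document}
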